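\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{os}[lem]{Remark}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{esem}[lem]{Example}

\newcommand{\qed}{\nobreak\hfill$\square$\par\medbreak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rp}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\title{An elementary proof of Rellich inequalities in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Metafune, Negro, Sobajima and Spina characterized the power weights for which $L=\Delta+c\frac{x}{|x|^2}\cdot\nabla-\frac{b}{|x|^2}$ satisfies Rellich inequalities in a bounded domain, under Dirichlet boundary conditions. We give a short proof of their theorem which needs neither semigroups nor heat kernel bounds. It also covers $p=1,\infty$ in general domains.
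\end{abstract}

\tableofcontents

\section{Introduction}

Let $N\ge 2$ and
\[
Lu=\Delta u+c\frac{x}{|x|^2}\cdot\nabla u-\frac{b}{|x|^2}u,\qquad b,c\in\R .
\]
The subject of this paper is the validity, for some $C>0$, of the Rellich inequalities
\begin{equation}\label{R}
\||x|^\alpha Lu\|_p\ge C\||x|^{\alpha-2}u\|_p,\qquad 1\le p\le\infty,
\end{equation}
when $u$ vanishes on the boundary of a domain $\Omega$ containing the origin. The answer is expressed through the numbers
\[
D=b+\Bigl(\frac{N-2+c}{2}\Bigr)^2,\qquad
\alpha_0=N\Bigl(\frac12-\frac1p\Bigr)+1+\frac c2,\qquad
\lambda_n=n(N-2+n).
\]

For the Laplacian in $\R^N$, the $L^2$ inequality of Rellich \cite{rellich} was carried over to other exponents and weights, with sharp constants, by Okazawa \cite{okazawa}, Davies and Hinz \cite{DH} and Mitidieri \cite{mitidieri}. The full set of admissible $\alpha$ was found by Caldiroli and Musina \cite{CM} for $p=2$. For all $p,b,c$ it is due to Metafune, Sobajima and Spina \cite{MSS}: in $\R^N$ one has to exclude exactly the values $\alpha_0\pm\Rp\sqrt{D+\lambda_n}$, $n\in\N_0$. Musina \cite{musina} showed, for $L=\Delta$, that a whole half line of exponents is lost when $\Omega$ is bounded.

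The problem in bounded domains was solved by Metafune, Negro, Sobajima and Spina \cite[Theorems 4.2 and 5.10]{MNSS}. They proved that \eqref{R} is equivalent to
\begin{equation}\label{cond}
\alpha<\alpha_0+\Rp\sqrt D\qquad\text{and}\qquad
\alpha\ne\alpha_0-\Rp\sqrt{D+\lambda_n}\quad\text{for all }n\in\N_0
\end{equation}
in two situations: when $\Omega$ is a ball centered at $0$, for every $D$ and $1\le p\le\infty$, and when $\Omega$ is any smooth bounded domain, for $D\ge0$ and $1<p<\infty$. For the ball they construct the analytic semigroup generated by $|x|^2\Delta+cx\cdot\nabla$ through tensor products, identify the domain of its generator and compute the approximate point spectrum. General domains are then reached by Green function estimates. These come from Gaussian bounds for the heat kernel of $L$, with a separate analysis for $D=0$.

We prove the same theorem by two short arguments, which are the same for all $1\le p\le\infty$.
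\begin{itemize}
\item[(a)] The compactness of the embedding $W^{1,p}(S^{N-1})\subset L^p(S^{N-1})$ shows that, in any domain, it is enough to estimate finitely many spherical harmonic coefficients of $u$. Each of them solves an ordinary differential equation. This settles the cases of $\R^N$ and of the ball.
\item[(b)] In a general domain these equations hold only near the origin. Elsewhere the coefficients are dominated by the spherical mean of $|u|$. By Kato's inequality this mean satisfies an ordinary differential inequality, which can be integrated when $\alpha<\alpha_0+\sqrt D$.
\end{itemize}
No result of \cite{MSS} or \cite{MNSS} is used, and the elliptic theory we need consists of three classical facts about operators without singularities, stated in the Appendix. We also recover the statements of \cite[Theorem 4.2]{MNSS} on subspaces and on the best constant, and we add the endpoints $p=1,\infty$ in general domains. The further results of \cite{MNSS} on logarithmic corrections and remainder terms are not discussed.

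The tools themselves are known. The passage to the cylinder is the Emden--Fowler transform, used for Rellich inequalities in \cite{CM,musina}, and the role of the indicial roots is familiar from the theory of conical points and cylindrical ends \cite{kondratiev,LM}. Our counterexamples are adapted from \cite{musina,MNSS}, and a version of the gradient estimate of Lemma \ref{gradient} is in \cite[Section 3.4]{MNSS}. Low and high harmonics are already separated in \cite{MSS,MNSS}, where the high ones are controlled by the decay of the heat semigroup of the sphere. In (a) we use instead the argument of Ehrling's lemma \cite{ehrling} on each sphere. Metafune and Sobajima \cite[Section 3]{MS} apply the Poincar\'e inequality in a similar way to obtain Hardy's inequality for functions with zero mean. For Kato's inequality and its boundary version see \cite{kato,BP}; a related comparison argument for $|u|$ is \cite[Lemma 2.1]{musina}.

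Section 2 contains the change of variables and the counterexamples. Step (a) is carried out in Section 3 and applied to $\R^N$ and to the ball in Section 4. Step (b) and the theorem for general domains are in Section 5, and the best constant is computed in Section 6.

\bigskip
\noindent\textbf{Notation.}
$B_r$ is the open ball of radius $r$ about $0$, $B=B_1$, and $\Delta_0$ is the Laplace--Beltrami operator of $S^{N-1}$. We fix an orthonormal basis $\{P_j\}_{j\in\N_0}$ of $L^2(S^{N-1})$ made of real spherical harmonics, ordered by degree, and write $-\Delta_0P_j=\lambda(P_j)P_j$. Thus $\lambda(P_j)=\lambda_n$ if $P_j$ has degree $n$, and the $P_j$ span a dense subspace of $C(S^{N-1})$. Square roots have non-negative real part. Functions are complex valued; since $L$ is real, this does not affect the validity of \eqref{R}. The letter $K$ denotes constants which may change from line to line and do not depend on the function being estimated.

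\section{Basic reduction and counterexamples}

Throughout the paper $1\le p\le\infty$, and $\Omega$ is either $\R^N$ or a bounded domain of class $C^{2,\beta}$, $0<\beta<1$, with $0\in\Omega$. As in \cite{MNSS}, we study \eqref{R} in
\[
D_{p,\alpha}(\Omega)=\{u:\ |x|^{\alpha-2}u,\ |x|^\alpha Lu\in L^p(\Omega),\ u=0\text{ on }\partial\Omega\},
\]
where $Lu$ is a distribution in $\Omega\setminus\{0\}$. The boundary condition means that $u$ is of class $W^{1,1}$ near $\partial\Omega$ and has zero trace. For $p=\infty$ one may equally work with continuous functions, see Remark \ref{continuous}.

Write $x=e^{-t}\omega$, with $(t,\omega)$ in the cylinder $Z=\R\times S^{N-1}$, and let $G\subset Z$ correspond to $\Omega\setminus\{0\}$. Set
\[
v(t,\omega)=|x|^{\alpha-2+\frac Np}u(x),\qquad \theta=\alpha-\alpha_0,\qquad
A=(\partial_t+\theta)^2+\Delta_0-D .
\]
From
\begin{equation}\label{polar}
|x|^2L=\Bigl(\partial_t-\frac{N-2+c}{2}\Bigr)^2+\Delta_0-D
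\end{equation}
we get $Av=|x|^{\alpha+\frac Np}Lu$. Since $dx=|x|^N\,dt\,d\omega$, inequality \eqref{R} in $D_{p,\alpha}(\Omega)$ becomes
\begin{equation}\label{RA}
\|Av\|_p\ge C\|v\|_p,\qquad
v\in X_p:=\{v:\ v,\,Av\in L^p(G),\ v=0\text{ on }\partial G\},
\end{equation}
with the same constant. The functions $v$ and $Av$ are both extended by zero outside $G$.

If $\Omega=\R^N$, then $G=Z$ and we put $I=\R$. If $\Omega$ is bounded we may assume that $\Omega\subset B$, because \eqref{R} is invariant under dilations. Then
\[
\{t>a\}\subset G\subset\{t>0\}
\]
for some $a\ge0$, with $a=0$ for $\Omega=B$, and we put $I=\,]a,\infty[$. In both cases let
\[
v_j(t)=\int_{S^{N-1}}v(t,\omega)P_j(\omega)\,d\omega,\qquad
\mu_j=\sqrt{D+\lambda(P_j)},\qquad
\Gamma_j=(\partial_t+\theta)^2-\mu_j^2 .
\]
The characteristic roots of $\Gamma_j$ are $-\theta\pm\mu_j$, and $\Rp\mu_j$ is non-decreasing in $j$. Testing $Av$ against $\varphi(t)P_j(\omega)$, with $\varphi\in C_c^\infty(I)$, gives $\Gamma_jv_j=(Av)_j$ in $I$. By H\"older's inequality,
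\begin{equation}\label{modes}
v_j\in L^p(\R),\qquad \|\Gamma_jv_j\|_{L^p(I)}\le\|P_j\|_{p'}\|Av\|_p,\qquad v\in X_p .
\end{equation}

There are two obstructions to \eqref{RA}. The first comes from the origin and the second from the boundary.

\begin{esem}\label{origin}
Let $j\in\N_0$. If \eqref{RA} holds for all $v=y(t)P_j(\omega)$ with $y\in C_c^\infty(I)$, then
\[
C\le|(\theta+i\xi)^2-\mu_j^2|\qquad\text{for every }\xi\in\R .
\]
In particular, no $C>0$ is admissible when $\theta=\pm\Rp\mu_j$.
\end{esem}
{\sc Proof.} Take $0\ne\varphi\in C_c^\infty(1,2)$ and $v=\varphi(t/k)e^{i\xi t}P_j$, with $k$ large. Then
\[
Av=\bigl((\theta+i\xi)^2-\mu_j^2\bigr)v+
\Bigl(\frac{2(\theta+i\xi)}{k}\varphi'(t/k)+\frac1{k^2}\varphi''(t/k)\Bigr)e^{i\xi t}P_j ,
\]
and the last term has norm at most $Kk^{-1}\|v\|_p$. Let $k\to\infty$.\qed

\begin{prop}\label{boundary}
The equation $Av=0$ has a non-zero solution $v\in X_p$ in the following cases.
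\begin{itemize}
\item[(i)] $\Omega=B$ and $\theta>\Rp\mu_j$. Here $v$ can be taken of the form $y(t)P_j(\omega)$.
\item[(ii)] $\Omega$ is bounded, $D\ge0$ and $\theta>\sqrt D$.
\end{itemize}
\end{prop}
{\sc Proof.} Let $h_j(t)=\mu_j^{-1}\sinh(\mu_jt)$, with $h_j(t)=t$ if $\mu_j=0$. In case (i) take $v=e^{-\theta t}h_j(t)P_j$.

In case (ii) we solve, for integers $k>a$,
\[
(\partial_t^2+\Delta_0-D)g_k=0\ \text{ in }G\cap\{t<k\},\qquad
g_k=h_0\ \text{ on }\partial G,\qquad g_k=0\ \text{ on }\{t=k\}.
\]
In the variable $x$ this is a Dirichlet problem in $\Omega\setminus\overline B_{e^{-k}}$ for $|x|^2\Delta-(N-2)x\cdot\nabla-D$, so (E3) of the Appendix applies. The maximum principle gives $|g_k|\le h_0(a)$. By the Schauder estimates a subsequence converges, in $C^2$ on compact subsets of $\overline G$, to a bounded solution $g$ with $g=h_0$ on $\partial G$. The function $v=e^{-\theta t}(h_0-g)$ solves $Av=0$, vanishes on $\partial G$ and decays exponentially. It is not zero, because $h_0$ is unbounded.\qed

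\section{The operator $A=(\partial_t+\theta)^2+\Delta_0-D$}

\subsection{Reduction to finitely many harmonics}

No condition on $\theta$ or $D$ is needed here. To apply the classical estimates for the Laplacian we remove the drift from $L$. By \eqref{polar},
\begin{equation}\label{z}
z=|x|^{\frac c2}u\qquad\text{satisfies}\qquad
\Delta z=|x|^{\frac c2}Lu+\Bigl(D-\frac{(N-2)^2}{4}\Bigr)\frac{z}{|x|^2}.
\end{equation}

\begin{lem}\label{gradient}
There is $K_0>0$ such that every $v\in X_p$ belongs to $W^{1,p}(Z)$ and satisfies
\[
\|\nabla v\|_p\le K_0(\|Av\|_p+\|v\|_p).
\]
\end{lem}
{\sc Proof.} Put $s=\alpha-2-\frac c2$ and $R=\|Av\|_p+\|v\|_p$. By \eqref{z} we have $\||x|^{s+2}\Delta z\|_p+\||x|^sz\|_p\le KR$. Since $v=|x|^{s+N/p}z$ has zero trace on $\partial G$, it suffices to prove that $\||x|^{s+1}\nabla z\|_{L^p(\Omega)}\le KR$.

Let $U'=\{1<|x|<2\}$ and $U=\{\frac12<|x|<3\}$. Whenever $B_{3r}\subset\Omega$, the interior estimate (E1) for $z(r\,\cdot)$ reads
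\[
r\|\nabla z\|_{L^p(rU')}\le K\bigl(r^2\|\Delta z\|_{L^p(rU)}+\|z\|_{L^p(rU)}\bigr),
\]
with $K$ independent of $r$. Multiply by $r^s$ and take the $\ell^p$ norm over all such $r$ of the form $2^k$, $k\in\mathbb Z$. This proves the claim if $\Omega=\R^N$. If $\Omega$ is bounded, it gives the required bound on a ball $B_\rho\subset\subset\Omega$. Let then $\chi$ be smooth, equal to $0$ in $B_{\rho/2}$ and to $1$ outside $B_\rho$. The function $\Delta(\chi z)=\chi\Delta z+2\nabla\chi\cdot\nabla z+z\Delta\chi$ has $L^p$ norm at most $KR$, and (E2) applied to $\chi z$ gives the bound on $\Omega\setminus B_\rho$.\qed

\begin{prop}\label{finite}
There is $m\in\N$ such that
\[
\|v\|_p\le\|Av\|_p+2m\sum_{j=0}^m\|v_j\|_{L^p(\R)},\qquad v\in X_p .
\]
\end{prop}
{\sc Proof.} We claim that, for some $m$, every $g\in W^{1,p}(S^{N-1})$ satisfies
\begin{equation}\label{ehr}
\|g\|_p\le\frac1{2K_0}\|\nabla g\|_p+m\sum_{j=0}^m\Bigl|\int_{S^{N-1}}gP_j\,d\omega\Bigr| .
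\end{equation}
Otherwise there are $g_m$ with $\|g_m\|_p=1$, $\|\nabla g_m\|_p\le2K_0$ and $|\int g_mP_j\,d\omega|\le1/m$ for $j\le m$. By the Rellich--Kondrachov theorem (Ascoli's theorem if $p=\infty$), a subsequence converges in $L^p(S^{N-1})$. The limit has norm $1$ and is orthogonal to every $P_j$, which is impossible.

Now apply \eqref{ehr} to $v(t,\cdot)$ for almost every $t$ and take the $L^p$ norm in $t$. By Lemma \ref{gradient},
\[
\|v\|_p\le\frac12\bigl(\|Av\|_p+\|v\|_p\bigr)+m\sum_{j=0}^m\|v_j\|_{L^p(\R)},
\]
and the statement follows.\qed

\subsection{The one-dimensional estimate}

\begin{lem}\label{ode}
Let $\Gamma=(\partial_t-\rho_1)(\partial_t-\rho_2)$ with $\Rp\rho_1\neq0$ and $\Rp\rho_2\ne0$, and let $y,\Gamma y\in L^p(I)$.
\begin{itemize}
\item[(i)] If $I=\R$, then $\|y\|_p\le K\|\Gamma y\|_p$.
\item[(ii)] If $I=\,]a,\infty[$, $\Rp\rho_1>0$ and $y(a)=0$, then $\|y\|_p\le K\|\Gamma y\|_p$.
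\item[(iii)] If $I=\,]a,\infty[$, then $\|y\|_p\le K\bigl(\|\Gamma y\|_p+\|y\|_{L^\infty(a,a+1)}\bigr)$.
\end{itemize}
\end{lem}
{\sc Proof.} A fundamental solution of $\partial_t-\rho$ is $e^{\rho t}{\bf 1}_{\{t>0\}}$ if $\Rp\rho<0$, and $-e^{\rho t}{\bf 1}_{\{t<0\}}$ if $\Rp\rho>0$. Convolving those for $\rho_1$ and $\rho_2$ we obtain a fundamental solution $E\in L^1(\R)\cap L^\infty(\R)$ of $\Gamma$. The function $y_0=E*({\bf 1}_I\Gamma y)$ is continuous and, by Young's inequality,
\[
\|y_0\|_p+\|y_0\|_\infty\le K\|\Gamma y\|_p .
\]
It remains to estimate $h=y-y_0$, which lies in the space ${\cal N}=\{h\in L^p(I):\Gamma h=0\}$. This space has dimension at most $2$, so all norms on it are equivalent.

In case (i), ${\cal N}=\{0\}$. In case (ii), ${\cal N}\subset\C e^{\rho_2t}$, hence $\|h\|_p\le K|h(a)|=K|y_0(a)|$. In case (iii), $\|h\|_p\le K\|h\|_{L^\infty(a,a+1)}\le K(\|y\|_{L^\infty(a,a+1)}+\|y_0\|_\infty)$.\qed

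\section{Rellich inequalities in the whole space and in the ball}

For $\Omega=\R^N$ or $B$ and $\emptyset\ne J\subset\N_0$, let $D_{p,\alpha,J}(\Omega)$ consist of those $u\in D_{p,\alpha}(\Omega)$ for which $v_j=0$ whenever $j\notin J$. The choice $J=\N_0$ gives all of $D_{p,\alpha}(\Omega)$.

\begin{teo}\label{ball}
Let $1\le p\le\infty$, $\alpha,b,c\in\R$ and $j_0=\min J$.
\begin{itemize}
\item[1.] Inequality \eqref{R} holds in $D_{p,\alpha,J}(\R^N)$ if and only if
\[
\alpha\ne\alpha_0\pm\Rp\sqrt{D+\lambda(P_j)}\quad\text{for all }j\in J.
\]
\item[2.] Inequality \eqref{R} holds in $D_{p,\alpha,J}(B)$ if and only if
\[
\alpha<\alpha_0+\Rp\sqrt{D+\lambda(P_{j_0})},\qquad
\alpha\ne\alpha_0-\Rp\sqrt{D+\lambda(P_j)}\quad\text{for all }j\in J.
\]
\end{itemize}
\end{teo}
{\sc Proof.} The conditions are necessary by Example \ref{origin} and Proposition \ref{boundary}(i).

Assume that they hold and let $j\in J$. In both cases the roots $\rho_1=-\theta+\mu_j$ and $\rho_2=-\theta-\mu_j$ of $\Gamma_j$ have non-zero real part. In the second case we also have $\Rp\rho_1>0$, and $v_j(0)=0$ because $v_j\in W^{1,p}(\R)$ vanishes for $t<0$. Lemma \ref{ode}(i) or (ii), together with \eqref{modes}, gives $\|v_j\|_{L^p(\R)}\le K_j\|Av\|_p$. Since $v_j=0$ for $j\notin J$, Proposition \ref{finite} concludes the proof.\qed

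\section{Rellich inequalities in general bounded domains}

\subsection{The spherical mean of $|v|$}

We write
\[
A=A_0-\kappa,\qquad A_0=\partial_t^2+2\theta\partial_t+\Delta_0,\qquad\kappa=D-\theta^2 .
\]
The following form of Kato's inequality holds on the whole cylinder, across $\partial G$. Only $q=1$ is needed in this section; the other exponents will give the best constant.

\begin{lem}\label{kato}
Let $v\in X_p$ and $f=Av$, both extended by zero, and let $q\in[1,p]$ be finite. Then, with the convention $|v|^0=1$,
\begin{equation}\label{K}
A_0|v|^q\ge q\kappa|v|^q-q|v|^{q-1}|f|\qquad\text{in }{\cal D}'(Z).
\end{equation}
\end{lem}
{\sc Proof.} Let first $v$ be any function which is $C^2$ up to $\partial G$ and vanishes there. For $\eps>0$, the function $H(\zeta)=(|\zeta|^2+\eps^2)^{q/2}-\eps^q$ is smooth and convex on $\C=\R^2$. Therefore, in $G$,
\[
A_0H(v)\ge\nabla H(v)\cdot A_0v=q(|v|^2+\eps^2)^{\frac q2-1}\bigl(\kappa|v|^2+\Rp(\overline vf)\bigr).
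\]
Both $H(v)$ and its gradient vanish on $\partial G$. Integration by parts thus produces no boundary terms, and the inequality holds in ${\cal D}'(Z)$. Letting $\eps\to0$ we obtain \eqref{K}.

For a general $v$, fix a test function. Since \eqref{K} is preserved when $v$ and $f$ converge in $L^q$ on its support, it suffices to approximate them there. Let $z$ be as in \eqref{z}, and let $\chi$ be smooth, zero near the origin and equal to $1$ near that support. If $\Omega=\R^N$, let $z_k$ be mollifications of $\chi z$. If $\Omega$ is bounded, choose $\psi_k\in C_c^\infty(\Omega)$ tending to $\Delta(\chi z)$ in $L^q(\Omega)$, and let $z_k\in C^2(\overline\Omega)$ solve $\Delta z_k=\psi_k$ with $z_k=0$ on $\partial\Omega$; then $z_k\to\chi z$ in $L^q(\Omega)$ by (E2). In both cases \eqref{z} shows that the functions on $G$ corresponding to $z_k$ give the required approximation.\qed

\begin{lem}\label{mean}
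Let $\Omega$ be bounded, $D\ge0$ and $\theta<\sqrt D$. Then, for every $v\in X_p$,
\[
M(t):=\int_{S^{N-1}}|v(t,\omega)|\,d\omega\le K\|Av\|_p,\qquad 0\le t\le a+1 .
\]
\end{lem}
{\sc Proof.} By Lemma \ref{gradient}, $M\in W^{1,p}(\R)$, and $M(t)=0$ for $t\le0$. Set
\[
F(t)=\int_{S^{N-1}}|Av|\,d\omega,\qquad
Y=M'+(\theta+\sqrt D)M,\qquad \delta=\sqrt D-\theta>0 .
\]
Then $Y\in L^p(\R)$ and $\|F\|_p\le K\|Av\|_p$. Testing \eqref{K}, for $q=1$, against functions of $t$ alone gives
\[
Y'-\delta Y=M''+2\theta M'-\kappa M\ge-F\qquad\text{in }{\cal D}'(\R).
\]
This says that $e^{-\delta t}Y(t)-\int_t^\infty e^{-\delta s}F(s)\,ds$ agrees almost everywhere with a non-decreasing function. Being integrable near $+\infty$, it is non-positive. Hence, for almost every $t$,
\[
M'(t)+(\theta+\sqrt D)M(t)\le\int_t^\infty e^{-\delta(s-t)}F(s)\,ds\le K\|Av\|_p .
\]
Multiply by $e^{(\theta+\sqrt D)t}$ and integrate, starting from $M(0)=0$.\qed

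\subsection{The main theorem}

\begin{teo}\label{main}
Let $1\le p\le\infty$, $D\ge0$, and let $\Omega$ be a bounded $C^{2,\beta}$ domain containing the origin. Then \eqref{R} holds in $D_{p,\alpha}(\Omega)$ if and only if
\[
\alpha<\alpha_0+\sqrt D\qquad\text{and}\qquad
\alpha\ne\alpha_0-\sqrt{D+\lambda_n}\quad\text{for all }n\in\N_0 .
\]
\end{teo}
{\sc Proof.} The conditions are necessary by Example \ref{origin} and Proposition \ref{boundary}(ii).

If they hold, the roots $-\theta\pm\mu_j$ are real and non-zero for every $j$. We split $]0,\infty[$ at $a$ and use Lemma \ref{ode}(iii) and \eqref{modes} on $]a,\infty[$ to get
\[
\|v_j\|_{L^p(\R)}\le K_j\bigl(\|Av\|_p+\|v_j\|_{L^\infty(0,a+1)}\bigr).
\]
Since $|v_j|\le\|P_j\|_\infty M$, Lemma \ref{mean} bounds the last term by a multiple of $\|Av\|_p$. Proposition \ref{finite} now yields \eqref{RA}.\qed

\begin{os}{\rm
The reflection $t\mapsto-t$ only changes the sign of $\theta$ in $A$. Consequently, in the exterior domain $\{x/|x|^2:\ 0\ne x\in\Omega\}$, inequality \eqref{R} holds if and only if $2\alpha_0-\alpha$ satisfies \eqref{cond}. Here $1\le p\le\infty$, and either $D\ge0$ or $\Omega=B$.}
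\end{os}

\section{The best constant}

\begin{prop}
Let $1\le p\le\infty$, $D>0$ and $|\alpha-\alpha_0|<\sqrt D$. For $\Omega$ bounded or equal to $\R^N$, the best constant of \eqref{R} in $D_{p,\alpha}(\Omega)$ is
\[
\kappa=D-\theta^2=b+\Bigl(\frac Np-2+\alpha\Bigr)\Bigl(\frac N{p'}-\alpha+c\Bigr).
\]
\end{prop}
{\sc Proof.} Example \ref{origin} with $j=0$ and $\xi=0$ gives $C\le\kappa$. The converse is the usual integration by parts, see \cite{mitidieri,musina}, which has already been performed in Lemma \ref{kato}. For $\eta>0$, the weight $w(t)=1/\cosh(\eta t)$ decays exponentially and satisfies $|w'|\le\eta w$ and $|w''|\le\eta^2w$. Since $|v|^q$ and $|v|^{q-1}|Av|$ belong to $L^{p/q}(Z)$, a truncation shows that \eqref{K} can be tested against $w$. H\"older's inequality then gives
\[
(\kappa-\eta^2-2|\theta|\eta)\,\|v\|_{L^q(Z,\,w\,dt\,d\omega)}\le\|Av\|_{L^q(Z,\,w\,dt\,d\omega)} .
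\]
Take $q=p$ if $p<\infty$, and let $q\to\infty$ otherwise. Finally let $\eta\to0$.\qed

\section{Appendix: classical elliptic estimates}

In (E1) and (E2), $1\le p\le\infty$ and $\Delta z$ is taken in the sense of distributions.

\medskip
\noindent{\bf (E1)} {\em If $U'\subset\subset U$ are bounded open sets and $z,\Delta z\in L^p(U)$, then}
\[
\|\nabla z\|_{L^p(U')}\le K\bigl(\|\Delta z\|_{L^p(U)}+\|z\|_{L^p(U)}\bigr).
\]
Indeed, the Newtonian kernel and its gradient are locally integrable. By Young's inequality, the Newtonian potential of ${\bf 1}_U\Delta z$ has $W^{1,p}(U)$ norm at most $K\|\Delta z\|_{L^p(U)}$. It differs from $z$ by a harmonic function, whose gradient in $U'$ is bounded through the mean value property.

\medskip
\noindent{\bf (E2)} {\em If $\Omega$ is a bounded $C^{2,\beta}$ domain, $z\in W^{1,1}_0(\Omega)$ and $\Delta z\in L^p(\Omega)$, then}
\[
\|z\|_{W^{1,p}(\Omega)}\le K\|\Delta z\|_{L^p(\Omega)} .
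\]
For $p=1$ see \cite[Theorem 8]{BS}. This case shows that $z$ is determined by $\Delta z$. For $1<p<\infty$, $z$ is therefore the $W^{2,p}$ solution of the Dirichlet problem, and the bound follows from \cite[Theorem 9.15 and Lemma 9.17]{GT}. For $p=\infty$ use the $W^{2,q}$ bound with some $q>N$ and Morrey's embedding.

\medskip
\noindent{\bf (E3)} {\em In a bounded $C^{2,\beta}$ domain, consider a uniformly elliptic operator with coefficients smooth up to the boundary and non-positive zero order term. The Dirichlet problem with $C^\beta$ right hand side and $C^{2,\beta}$ boundary values has a unique solution of class $C^{2,\beta}$ up to the boundary. If the right hand side is zero, the modulus of the solution attains its maximum on the boundary. The $C^{2,\beta}$ norm of a solution is bounded locally, up to the boundary, by its supremum and the norms of the data in a larger neighbourhood.}

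See \cite[Theorem 6.14 and Corollaries 3.2, 6.3, 6.7]{GT}.

\begin{os}\label{continuous}{\rm
For $p=\infty$, \cite{MNSS} uses spaces of continuous functions and a pointwise boundary condition. Such functions belong to our class. In fact, with $\chi z$ as in the proof of Lemma \ref{gradient}, $\Delta(\chi z)$ is bounded by (E1). By the maximum principle for harmonic functions, $\chi z$ then coincides with the $W^{2,q}$ solution, $q>N$, of the corresponding Dirichlet problem. On the other hand, in all the counterexamples of Section 2, $v$ and $Av$ are continuous and vanish on $\partial G$ and at infinity. Our results are therefore valid with either convention.}
\end{os}

\begin{thebibliography}{99}

\bibitem{BP} {\sc H. Brezis, A. C. Ponce}, Kato's inequality up to the boundary, {\em Commun. Contemp. Math.} {\bf 10} (2008), 1217--1241.

\bibitem{BS} {\sc H. Brezis, W. A. Strauss}, Semi-linear second-order elliptic equations in $L^1$, {\em J. Math. Soc. Japan} {\bf 25} (1973), 565--590.

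\bibitem{CM} {\sc P. Caldiroli, R. Musina}, Rellich inequalities with weights, {\em Calc. Var. Partial Differential Equations} {\bf 45} (2012), 147--164.

\bibitem{DH} {\sc E. B. Davies, A. M. Hinz}, Explicit constants for Rellich inequalities in $L_p(\Omega)$, {\em Math. Z.} {\bf 227} (1998), 511--523.

\bibitem{ehrling} {\sc G. Ehrling}, On a type of eigenvalue problems for certain elliptic differential operators, {\em Math. Scand.} {\bf 2} (1954), 267--285.

\bibitem{GT} {\sc D. Gilbarg, N. S. Trudinger}, {\em Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{kato} {\sc T. Kato}, Schr\"odinger operators with singular potentials, {\em Israel J. Math.} {\bf 13} (1972), 135--148.

\bibitem{kondratiev} {\sc V. A. Kondrat'ev}, Boundary value problems for elliptic equations in domains with conical or angular points, {\em Trudy Moskov. Mat. Obshch.} {\bf 16} (1967), 209--292.

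\bibitem{LM} {\sc R. B. Lockhart, R. C. McOwen}, Elliptic differential operators on noncompact manifolds, {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci.} {\bf 12} (1985), 409--447.

\bibitem{MNSS} {\sc G. Metafune, L. Negro, M. Sobajima, C. Spina}, Rellich inequalities in bounded domains, {\em Math. Ann.} {\bf 379} (2021), 765--824. Statements are numbered as in arXiv:1907.10341.

\bibitem{MS} {\sc G. Metafune, M. Sobajima}, Domain characterization for Schr\"odinger operators with sub-quadratic singularity, arXiv:2409.09917.

\bibitem{MSS} {\sc G. Metafune, M. Sobajima, C. Spina}, Weighted Calder\'on--Zygmund and Rellich inequalities in $L^p$, {\em Math. Ann.} {\bf 361} (2015), 313--366.

\bibitem{mitidieri} {\sc E. Mitidieri}, A simple approach to Hardy inequalities, {\em Math. Notes} {\bf 67} (2000), 479--486.

\bibitem{musina} {\sc R. Musina}, Optimal Rellich--Sobolev constants and their extremals, {\em Differential Integral Equations} {\bf 27} (2014), 579--600; arXiv:1307.7394.

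\bibitem{okazawa} {\sc N. Okazawa}, $L^p$-theory of Schr\"odinger operators with strongly singular potentials, {\em Japan. J. Math.} {\bf 22} (1996), 199--239.

\bibitem{rellich} {\sc F. Rellich}, Halbbeschr\"ankte Differentialoperatoren h\"oherer Ordnung, in {\em Proceedings of the International Congress of Mathematicians 1954}, vol. III, Noordhoff, 1956, 243--250.

\end{thebibliography}

\end{document}
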